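\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Rosensweig system with logarithmic or no diffusion]{Global well-posedness for the planar Rosensweig system with logarithmic or no magnetization diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Rosensweig system for ferrofluids is known to be globally well posed for large data once a Bloch--Torrey term $-\sigma\Delta M$ is added. We show that this term can be replaced by any fractional diffusion, and even by $\sigma\log(1-\Delta)M$ if $\tau\sigma\ge16\chi$, where $\tau$ is the relaxation time and $\chi$ the susceptibility. For a saturating magnetization law, such as Langevin's, no diffusion is needed. In each case, an initial velocity and spin in $L^2$ and an initial magnetization in $H^s$, $s>1$, generate a unique global weak solution, and Sobolev regularity persists for all time. With slightly more than logarithmic diffusion, the spin viscosity can be removed as well.
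\end{abstract}

\keywords{Ferrofluids, global well-posedness, logarithmic diffusion, Kelvin force, modulus of continuity}
\subjclass[2020]{35Q35, 35B65, 35R11, 76W05}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the global regularity of planar flows of ferrofluids. A ferrofluid is a suspension of magnetic nanoparticles in a viscous liquid. Rosensweig's model \cite{R} describes it by a velocity $u$, the mean spin $\omega$ of the particles, a magnetization $M$ and a magnetic field $H$. The magnetization is carried by the flow, turns with the particles, and relaxes in a time $\tau$ to an equilibrium value $m(H)$. On $\R_+\times\R^2$ we consider
\begin{equation}\label{sys}
\begin{cases}
\rho_0(\partial_tu+u\cdot\nabla u)-(\eta+\zeta)\Delta u+\nabla\Pi=\mu_0M\cdot\nabla H-2\zeta\nabla^\perp\omega,\\[2pt]
\rho_0k(\partial_t\omega+u\cdot\nabla\omega)-\eta'\Delta\omega=\mu_0M\times H+2\zeta(\curl u-2\omega),\\[2pt]
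\partial_tM+u\cdot\nabla M+\cL M=\omega M^\perp-\frac1\tau\big(M-m(H)\big),\\[2pt]
\Div(M+H)=F,\qquad \Div u=\curl H=0,
\end{cases}
\end{equation}
with initial data $(u_0,\omega_0,M_0)$, $\Div u_0=0$. Here $M^\perp=(-M_2,M_1)$ and $M\times H=M^\perp\cdot H$. The constants $\rho_0,k,\mu_0,\tau,\eta+\zeta$ are positive, and $\eta,\zeta,\eta'\ge0$. We solve the magnetostatic equations by
\[
H=G-\cQ M,\qquad G=\nabla\Delta^{-1}F,\qquad \cQ=\nabla\Delta^{-1}\Div,
\]
and we write $\cP=1-\cQ$ for the Leray projector.

In the original model $\cL=0$. The choice $\cL=-\sigma\Delta$ is the Bloch--Torrey regularization. For this choice and the linear law $m(H)=\chi H$, Amirat, Hamdache and Murat \cite{AHM} constructed global weak solutions. In the plane, Scrobogna \cite{S} proved global regularity. De Anna and Scrobogna \cite{DS} then proved existence and uniqueness for $L^2$ data, and propagation of every $H^s$ norm with $s>0$.

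The physical justification of the added diffusion has been questioned; see \cite[Section 1.2]{BN} for a recent account. Without it, strong solutions exist locally in time \cite{AH}, and Nochetto, Trivisa and Weber \cite{NTW} obtained global weak solutions. To our knowledge, global regularity and uniqueness for arbitrarily large data have so far required the full Laplacian. Our aim is to remove as much of it as possible.

We allow any smooth law $m:\R^2\to\R^2$ such that
\begin{equation}\label{law}
m(0)=0,\qquad \nabla m\in L^\infty,\qquad |m(H)|\le\chi|H|+m_*,
\end{equation}
for some $\chi,m_*\ge0$. This includes the linear law. It also includes, with $\chi=0$, the Langevin law
\[
m(H)=m_*\Big(\coth(\gamma_0|H|)-\frac1{\gamma_0|H|}\Big)\frac H{|H|},\qquad \gamma_0>0,
\]
of which the linear law is the weak-field approximation \cite{R}. The diffusion is any operator
\begin{equation}\label{L}
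\cL f(x)=\mathrm{p.v.}\int_{\R^2}\big(f(x)-f(x+y)\big)J(y)\dd y,
\end{equation}
where $J\ge0$ is even and $\int\min(1,|y|^2)J(y)\dd y<\infty$. The case $J=0$ is allowed. We measure the strength of $\cL$ by
\[
\sigma(\cL)=\liminf_{y\to0}\pi|y|^2J(y)\in[0,\infty].
\]
The symbol of $\cL$ lies between $0$ and $C(1+|\xi|^2)$, so $\cL$ maps $L^2$ to $H^{-2}$.

As in \cite{NTW}, the Kelvin force can be written without derivatives of $M$:
\[
M\cdot\nabla H=\cK(M)-\tfrac12\nabla|\cQ M|^2,\qquad \cK(M):=-\Div(\cP M\otimes\cQ M)+M\cdot\nabla G,
\]
where $\Div(A\otimes B)=\sum_i\partial_i(A_iB)$.

\begin{definition}\label{def}
A global weak solution of \eqref{sys} is a triple $(u,\omega,M)$, with $\Div u=0$ and $H=G-\cQ M$, such that for every $T>0$:
\begin{itemize}
\item[(i)] $u,\omega\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $M\in L^\infty(0,T;L^2)$;
\item[(ii)] the three evolution equations and their initial conditions hold in the sense of distributions on $[0,T)\times\R^2$. The first is tested against divergence-free fields, with $\cK(M)$ in place of $M\cdot\nabla H$.
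\end{itemize}
\end{definition}

No energy inequality is required. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{law}, \eqref{L}, $\eta'>0$ and
\begin{equation}\label{cond}
\tau\,\sigma(\cL)\ge16\chi .
\end{equation}
Let $s>1$, $u_0,\omega_0\in L^2$, $M_0\in H^s$ and $G\in L^\infty_{\rm loc}(\R_+;H^s)$. Then \eqref{sys} has exactly one global weak solution. For some $r>2$ it satisfies $M,H\in L^\infty_{\rm loc}(\R_+;H^1\cap W^{1,r})$.
\end{theorem}

Condition \eqref{cond} does not involve the data. It holds in each of the following cases.
\begin{itemize}
\item The law is linear and $\cL=\sigma(-\Delta)^\gamma$, for any $\sigma>0$ and $0<\gamma<1$. Here $\sigma(\cL)=\infty$.
\item The law is linear and $\cL=\sigma\log(1-\Delta)$, with $\tau\sigma\ge16\chi$. Here $J(y)=\frac\sigma{4\pi}\int_0^\infty e^{-t-|y|^2/4t}\,t^{-2}\dd t$, so $\sigma(\cL)=\sigma$.
\item The law is bounded, as Langevin's is, and $\cL=0$. This is the unregularized system.
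\end{itemize}

Two difficulties have to be overcome. The first is that the magnetization equation contains the singular integral $\cQ M$, so there is no maximum principle. The direct estimate is $\|M(t)\|_{L^p}\le Ce^{Cpt}$, and such growth does occur in transport equations with a singular integral source \cite{E}. We show that logarithmic diffusion reduces it to $Cp^\beta$, with $\beta<1/2$ under \eqref{cond}.

The second difficulty is that the stress is quadratic in singular integrals of $M$, each of which should cost a logarithm. However, $\cP\Div(\cP M\otimes\cQ M)$ does not change when a constant is added to either factor. It therefore depends only on their oscillation. (The same null structure appears in the von K\'arm\'an bracket; cf.\ \cite{FHLT}.) The velocity it generates has modulus of continuity $|h|(\log1/|h|)^{1+2\beta}$. For $\beta>0$ this fails the Osgood condition. For $\beta<1/2$, logarithmic diffusion nevertheless preserves the modulus $\exp(-\alpha(\log1/|h|)^{1-2\beta})$ for $M$, and this is enough.

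The proof uses several known devices: iteration in the Lebesgue exponent \cite{Al}, propagation of moduli of continuity \cite{KNV,DKSV}, exponents that decrease in time \cite{BC,BrN}, frequency-wise bounds for Leray solutions \cite{CL}, and renormalization \cite{DL}, which was applied to ferrofluids in \cite{NTW}.

Our second result says that no singularity forms.

\begin{theorem}\label{reg}
Under the assumptions of Theorem \ref{main}, suppose also that $u_0,\omega_0\in H^s$. Then
\[
(u,\omega,M,H)\in L^\infty_{\rm loc}(\R_+;H^s),\qquad (u,\omega)\in L^2_{\rm loc}(\R_+;H^{s+1}).
\]
\end{theorem}

Finally, a diffusion whose symbol grows like $(\log|\xi|)^{1+\ee}$ makes the spin viscosity unnecessary.

\begin{theorem}\label{nospin}
Assume \eqref{law}, \eqref{L} and $\eta'=0$. Suppose that, for some $c,\ee>0$ and all small $y$,
\begin{equation}\label{superlog}
\pi|y|^2J(y)\ge c\,(\log1/|y|)^\ee .
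\end{equation}
Let $s>2$, $(u_0,\omega_0,M_0)\in H^s$ and $G\in L^\infty_{\rm loc}(\R_+;H^s)$. Then \eqref{sys} has a unique solution in $L^\infty_{\rm loc}(\R_+;H^s)$, and $u\in L^2_{\rm loc}(\R_+;H^{s+1})$.
\end{theorem}

Compared with \cite{DS}, the diffusion drops from second order to logarithmic order, or disappears altogether. Two limitations should be noted.
\begin{itemize}
\item We assume more spatial regularity of $M_0$ and $G$. With the Laplacian, $M_0\in L^2$ suffices \cite{DS}.
\item One would like Theorem \ref{main} for the linear law with $\cL=0$. We neither prove nor disprove this, and we do not claim that the constant $16$ is optimal. It enters only through Proposition \ref{Lp}.
\end{itemize}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:ex} contains the main a priori estimates and constructs the solution.
\item Section \ref{s:un} proves uniqueness, which completes Theorem \ref{main}.
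\item Sections \ref{s:reg} and \ref{s:spin} prove Theorems \ref{reg} and \ref{nospin}.
\item Appendix \ref{a:tech} proves three technical lemmas. Appendix \ref{a:LP} collects facts on dyadic blocks and the heat equation.
\end{itemize}

\section{Existence of weak solutions}\label{s:ex}

The values of $\rho_0,k,\mu_0$ only affect constants, so we set them equal to $1$ and put $\nu=\eta+\zeta$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $L^qX$ for $L^q(0,T;X)$. The inhomogeneous dyadic blocks are $\Delta_j$, $j\ge0$. We set
\[
\delta_hf(x)=f(x+h)-f(x),\qquad \ell=\log(1/|h|).
\]
Unless stated otherwise $0<|h|\le1/e$, so that $\ell\ge1$.

We start from the following local result, proved in Section \ref{s:reg}.

\begin{lemma}\label{local}
Let $\eta'\ge0$, $(u_0,\omega_0,M_0)\in H^\infty$ and $G\in C^\infty(\R_+;H^\infty)$. There is a maximal solution in $C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then
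\[
\sup_{t<T^*}\|(M,H)\|_\infty+\int_0^{T^*}\big(\|\nabla u\|_\infty+\|(u,\omega)\|_\infty^2\big)\dd t=\infty .
\]
\end{lemma}

Consider such a solution on $[0,T]$, $T<T^*$, under the assumptions of Theorem \ref{main}. Constants depend only on the coefficients, $m$, $J$, $s$, and upper bounds for $T$, $\|(u_0,\omega_0)\|_2$, $\|M_0\|_{H^s}$ and $\|G\|_{L^\infty H^s}$. Fix $r_0\in(2,4]$ with $H^s\subset W^{1,r_0}$, and let $r=(2+r_0)/2$.

\subsection{Lebesgue norms of the magnetization}
We need three observations. First, if $\Phi$ is convex, $\nabla\Phi$ is locally Lipschitz and $\nabla\Phi(0)=0$, then for $Z\in H^\infty$
\begin{equation}\label{convex}
\int\cL Z\cdot\nabla\Phi(Z)\dd x=\frac12\iint J(y)\,\delta_yZ\cdot\delta_y[\nabla\Phi(Z)]\dd x\dd y\ge0 .
\end{equation}
The integrand is nonnegative, so the expression decreases when $J$ is replaced by a smaller kernel.

Second, let $A_bf(x)$ be the mean of $f$ on the disc of centre $x$ and radius $e^{-b}$. Suppose that $b_0\ge0$ and
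\begin{equation}\label{lower}
\pi|y|^2J(y)\ge\lambda\qquad\text{for }0<|y|\le e^{-b_0}.
\end{equation}
Then, for every $b_1\ge b_0$,
\begin{equation}\label{minor}
J(y)\ge2\lambda\int_{b_0}^{b_1}\frac{e^{2b}}\pi\mathbf 1_{\{|y|<e^{-b}\}}\dd b .
\end{equation}
The right-hand side is the kernel, in the sense of \eqref{L}, of $2\lambda\int_{b_0}^{b_1}(1-A_b)\dd b$.

Third, identify $M$ with $M_1+iM_2$. Then $\cQ M=\frac12(M+\overline{SM})$, where $S=\partial\bar\partial^{-1}$ is the Beurling transform. Nazarov and Volberg \cite{NV} proved that $\|S\|_{L^p\to L^p}\le2(p-1)$ for $p\ge2$. Hence
\begin{equation}\label{Qp}
\|\cQ M\|_p\le p\|M\|_p,\qquad 2\le p<\infty .
\end{equation}

\begin{prop}\label{Lp}
There is $\beta\in[0,1/2)$ such that $\|M(t)\|_p\le Cp^\beta$ for all $p\ge2$ and $t\le T$. If $\chi=0$, then $\beta=0$.
\end{prop}

\begin{proof}
Let $N_p=\|M(t)\|_p$ and $\kappa=\chi/\tau$. Test the magnetization equation with $|M|^{p-2}M$. The transport and rotation terms vanish. For $p=2$, Gronwall's lemma gives $N_2\le C$. By \eqref{law} we have $|m(H)|\le\chi|H|+\min(m_*,C|H|)$. Thus \eqref{Qp} gives $\|m(H)\|_p\le\chi pN_p+C$, with $C$ independent of $p$. Using \eqref{convex}, we obtain
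\[
N_p'\le\kappa pN_p+C .
\]
This settles the case $\chi=0$. It also bounds $N_p$ on every bounded range of $p$.

Now let $p\ge8$ and assume \eqref{lower}. Young's inequality gives $\|A_bM\|_p\le e^{6b/p}N_{p/4}$. Therefore \eqref{convex} and \eqref{minor} yield
\begin{equation}\label{rec}
N_p'+\big(2\lambda(b_1-b_0)-\kappa p\big)N_p\le2\lambda\Big(\int_{b_0}^{b_1}e^{6b/p}\dd b\Big)N_{p/4}+C .
\end{equation}
Let $\chi>0$. Since $\log2-\frac3{16}>\frac12$, condition \eqref{cond} allows us to choose $0<\lambda<\sigma(\cL)$ and $\beta\in(0,1/2)$ with
\[
\log2-3\kappa/\lambda>4^{-\beta}.
\]
Choose $b_0$ so that \eqref{lower} holds. For large $p$, take $b_1=\frac p6\log2$ in \eqref{rec}:
\[
N_p'+\frac{\lambda p}3\Big(\log2-\frac{3\kappa}\lambda-\frac{6b_0}p\Big)N_p\le\frac{\lambda p}3N_{p/4}+C .
\]
Set $K_p=\max\{1,\ \sup_{q\ge2}\|M_0\|_q,\ \sup_{[0,T]}N_p\}$. The last inequality implies $K_p\le4^\beta K_{p/4}$ for all $p$ larger than a constant. Iteration gives $K_p\le Cp^\beta$.
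\end{proof}

When $\chi>0$, we keep these values of $\lambda$ and $b_0$ for the rest of the section.

\subsection{The velocity and the spin}
Define the oscillation of $f$ at scale $2^{-j}$ by
\[
\osc_j(f)=\sup_x\inf_{c\in\R^2}\Big(4^j\int\frac{|f(y)-c|^2}{(1+2^j|x-y|)^4}\dd y\Big)^{1/2}.
\]
This is a seminorm. The next lemma, proved in Appendix \ref{a:tech}, expresses the cancellation in the Kelvin force.

\begin{lemma}\label{null}
For $j\ge1$ and $M\in H^\infty$,
\[
\|\Delta_j\cP\Div(\cP M\otimes\cQ M)\|_\infty\le C2^j\osc_j(\cP M)\osc_j(\cQ M).
\]
Moreover, $\osc_j(f)\le C\min\big\{\|f\|_{BMO},\ 2^j\|f\|_2,\ 2^{-j/2}\|f\|_{C^{1/2}}\big\}$.
\end{lemma}

Split $u=z+v$, where
\begin{equation}\label{z}
\partial_tz-\nu\Delta z=-\cP\Div(\cP M\otimes\cQ M),\qquad z(0)=0 .
\end{equation}

\begin{prop}\label{vel}
The pair $(u,\omega)$ is bounded by $C$ in $L^\infty L^2\cap L^2H^1\cap L^2L^\infty$. There is a continuous function $g\ge1$, with $\int_0^Tg\le C$, such that
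\begin{gather}
|\delta_hu|\le C_1|h|\big(g\,\ell^{3/4}+\ell^{1+2\beta}\big),\qquad |\delta_h\omega|\le Cg\,|h|\,\ell^{3/4},\label{modu}\\
\|\nabla v\|_p+\|\nabla\omega\|_p\le Cg\,p^{3/4}\qquad(2\le p<\infty).\label{gradv}
\end{gather}
\end{prop}

\begin{proof}
By Proposition \ref{Lp}, $\cP M\otimes\cQ M$ is bounded in $L^\infty(L^2\cap L^4)$. Likewise $M\times H$ and $M\cdot\nabla G$ are bounded in $L^\infty L^2$, since $\nabla G\in L^\infty L^{r_0}$. The energy estimate for the first two equations then bounds $(u,\omega)$ in $L^\infty L^2\cap L^2H^1$, hence in $L^4L^4$. So $u\cdot\nabla(u,\omega)$ is bounded in $L^{4/3}L^{4/3}$, and Lemma \ref{heat}(a) gives the bound in $L^2L^\infty$.

It follows that $u\cdot\nabla(u,\omega)$ is bounded in $L^1L^2$. Thus $v$ and $\omega$ solve heat equations with data in $L^2$ and sources in $L^1L^2$. By Lemma \ref{heat}(b), the function
\[
g=1+\sum_{j\ge0}(1+j)^{-3/4}4^j\|\Delta_j(v,\omega)\|_2
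\]
satisfies $\int_0^Tg\le C$. We have
\[
\sup_j2^{-2j/p}(1+j)^{3/4}\le Cp^{3/4},\qquad \sup_j\min(2^{-j},|h|)(1+j)^{3/4}\le C|h|\ell^{3/4}.
\]
Bernstein's inequality and \eqref{LP1} now give \eqref{gradv} and $|\delta_h(v,\omega)|\le Cg|h|\ell^{3/4}$.

It remains to estimate $z$. For $j\ge1$ take $p=2j+2$ and $\Lambda=2Cp^\beta$, with $C$ from Proposition \ref{Lp}. Write $M=M'+M''$, where $M'=M\mathbf 1_{\{|M|\le\Lambda\}}$. Then
\[
\|M'\|_\infty\le\Lambda,\qquad \|M''\|_2^2\le\Lambda^{2-p}\|M\|_p^p\le4^{-j}\Lambda^2 .
\]
The operators $\cP,\cQ$ are bounded on $L^2$ and from $L^\infty$ to $BMO$ \cite{St}. Hence
\begin{equation}\label{oscM}
\osc_j(\cP M)+\osc_j(\cQ M)\le Cj^\beta .
\end{equation}
Lemma \ref{null} and \eqref{LP3} give
\begin{equation}\label{zj}
\|\Delta_jz\|_\infty\le C2^{-j}(1+j)^{2\beta}.
\end{equation}
For $j=0$, this follows instead from the $L^2$ bound on the stress. Summing with \eqref{LP1} yields $|\delta_hz|\le C|h|\ell^{1+2\beta}$.
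\end{proof}

\subsection{A modulus of continuity for the magnetization}
Call $a\in C^1([0,T]\times[1,\infty))$ a \emph{weight} if $a(t,\ell)-\ell/8$ and $|\partial_ta|/\ell$ are bounded above. Put
\[
[Z]_a(t)=\sup_{x,\ 0<|h|\le1/e}e^{a(t,\ell)}|\delta_hZ(t,x)|.
\]
The following two-point maximum principle is proved in Appendix \ref{a:tech}.

\begin{lemma}\label{two}
Let $Z\in C^1([0,T];H^\infty)$ solve $\partial_tZ+u\cdot\nabla Z+\cL Z=R$. Then $W=[Z]_a$ is Lipschitz, and the supremum is attained. Suppose that $W$ is positive and differentiable at $t\in(0,T)$, and that $(x,h)$ is a maximizer with $|h|<1/e$. Let $n=\delta_hZ/|\delta_hZ|$ at this point. Then
\[
W'\le\Big(\partial_ta+|\partial_\ell a|\frac{|\delta_hu|}{|h|}\Big)W+e^a\,n\cdot\delta_hR-D,
\]
where $D\ge0$. Under \eqref{lower}, we also have
\begin{equation}\label{D}
D\ge2\lambda\Big(\frac\ell6-b_0\Big)_+\big(W-e^a|h|^{1/4}\|Z\|_2\big).
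\end{equation}
\end{lemma}

For $Z=M$ the source is $R=\omega M^\perp-(M-m(H))/\tau$. Since $n\cdot(\delta_hM)^\perp=0$,
\begin{equation}\label{source}
n\cdot\delta_hR\le\|M\|_\infty|\delta_h\omega|+C|\delta_hH| .
\end{equation}

\begin{prop}\label{bounded}
On $[0,T]$ we have $\|M\|_\infty+\|H\|_\infty+\|\nabla z\|_\infty\le C$.
\end{prop}

\begin{proof}
Let $\theta=1-2\beta\in(0,1]$. Choose $0<\alpha_0\le\min(1/8,s-1)$. If $\chi>0$, require also $C_1\alpha_0\le\lambda/6$. Set
\[
a(t,\ell)=\alpha(t)\ell^\theta,\qquad \alpha(t)=\alpha_0\exp\Big(-2C_1\int_0^tg\Big),\qquad W=[M]_a .
\]
Then $\alpha\ge c>0$. Since $H^s\subset C^{\alpha_0}$, we have $W(0)+[G]_a\le C$.

\smallskip\noindent\emph{Position of the maximizer.}
Comparing $M$ with $A_bM$ for a large constant $b$ gives
\begin{equation}\label{sup}
\|M\|_\infty\le e^{-\alpha b^\theta}W+e^b\|M\|_2\le\tfrac16W+C .
\end{equation}
If a maximizer has $|h|=1/e$, then $W\le3\|M\|_\infty$, and so $W\le C$. There is therefore a constant $W_0\ge1$ such that Lemma \ref{two} applies at almost every time with $W>W_0$. We work at such a time.

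\smallskip\noindent\emph{The source.}
Extend $a$ to $\ell<1$ by its value at $\ell=1$. It is then nondecreasing and $\frac18$-Lipschitz in $\ell$. By \eqref{sup}, $|\delta_hM|\le C(1+W)e^{-a}$ for all $h\ne0$. Hence \eqref{LP2}, or the $L^2$ bound if $j=0$, gives
\begin{equation}\label{blocks}
\|\Delta_jM\|_\infty+\|\Delta_j\cQ M\|_\infty\le C(1+W)e^{-a(t,j\log2)} .
\end{equation}
Insert this in \eqref{LP1}. By the Lipschitz bound on $a$, the terms with $2^j|h|\le1$ contribute at most $CWe^{-a(t,\ell)}$. The others are controlled by
\[
e^{-\alpha\ell^\theta}+\int_\ell^\infty e^{-\alpha b^\theta}\dd b\le C\ell^{1-\theta}e^{-\alpha\ell^\theta}.
\]
Thus $e^a|\delta_hH|\le C\ell^{2\beta}W$. With \eqref{modu}, \eqref{source} and \eqref{sup}, we get
\[
e^a\,n\cdot\delta_hR\le C(g+\ell^{2\beta})W .
\]

\smallskip\noindent\emph{The transport.}
By \eqref{modu} and the identity $\theta+2\beta=1$,
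\[
\partial_ta+|\partial_\ell a|\frac{|\delta_hu|}{|h|}\le-2C_1g\alpha\ell^\theta+C_1\alpha(g\ell^\theta+\ell)\le C_1\alpha(\ell-\ell^\theta).
\]

\smallskip\noindent\emph{Conclusion.}
If $\chi=0$, then $\beta=0$ and $\theta=1$, so $W'\le CgW$. If $\chi>0$, then $e^a\le|h|^{-1/8}$ and \eqref{D} give $D\ge(\lambda\ell/3-C)W$. Since $2\beta<1$, we again find
\[
W'\le\Big(-\frac{\lambda\ell}6+C\ell^{2\beta}+Cg\Big)W\le CgW .
\]
Gronwall's lemma, applied to $\max(W,W_0)$, gives $W\le C$.

Estimate \eqref{blocks} holds at every time, and its right-hand side is now at most $Ce^{-cj^\theta}$. So $\cP M$ and $\cQ M$ are bounded, with increments $O(\ell^{-2})$. The same is true of their product. By \eqref{LP2}, $\|\Delta_j(\cP M\otimes\cQ M)\|_\infty\le Cj^{-2}$ for $j\ge1$. Then \eqref{LP3} gives $\|\Delta_j\nabla z\|_\infty\le Cj^{-2}$, which is summable. The block $j=0$ is covered by \eqref{zj}.
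\end{proof}

\subsection{The gradient of the magnetization}
Since our constants depend only on the $L^2$ norm of $u_0$, we have no Lipschitz bound for $v$. We compensate with a small loss of integrability.

\begin{prop}\label{grad}
The fields $M$ and $H$ are bounded by $C$ in $L^\infty(H^1\cap W^{1,r})$.
\end{prop}

\begin{proof}
Let $p(t)=r_0-4\epsilon\int_0^tg$, where $\epsilon>0$ is a constant so small that $p\ge r$. Put
\[
X=(1+|\nabla M|^2)^{1/2},\qquad Y=\int(X^{p}-1)\dd x\simeq\|\nabla M\|_2^2+\|\nabla M\|_p^p .
\]
Apply $\partial_i$ to the magnetization equation, test with $pX^{p-2}\partial_iM$, and sum over $i$. The term $\omega\,\partial_iM^\perp$ drops out, and the diffusion has a favourable sign by \eqref{convex}. As $M$ and $\nabla m$ are bounded,
\[
Y'\le-4\epsilon g\int X^p\log X+4\int|\nabla u|X^{p-2}|\nabla M|^2+C\int X^{p-2}|\nabla M|\big(|\nabla\omega|+|\nabla H|\big).
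\]
The last term is at most $Cg(1+Y)$, by H\"older's inequality, \eqref{Qp} and \eqref{gradv}. In the second term, $\nabla z$ contributes at most $CY$.

For $\nabla v$, put $V=|\nabla v|/g$. The region $V\le1$ contributes at most $CgY$. The region $V\le\epsilon\log X$ is absorbed by the first term. In the remaining region $V>1$ and $X<e^{V/\epsilon}$. By \eqref{gradv}, its contribution is at most
\[
4g\int_{\{V>1\}}Ve^{4V/\epsilon}\le4g\sum_{n\ge0}\frac{(4/\epsilon)^n}{n!}\big(C(n+2)^{3/4}\big)^{n+2}\le Cg .
\]
Hence $Y'\le Cg(1+Y)$, and $Y\le C$. The bound on $H$ follows from \eqref{Qp}.
\end{proof}

\subsection{Construction of the solution}
The force $M\cdot\nabla H-2\zeta\nabla^\perp\omega$ is now bounded in $L^2L^2\cap L^1L^r$. The $L^2$ estimate for $\curl u$ bounds $u$ in $L^2H^2$, with a constant that also depends on $\|u_0\|_{H^1}$. Since $u\in L^2L^\infty$, this bounds $u\cdot\nabla u$ in $L^1L^r$. We have $\|\nabla e^{\nu t\Delta}f\|_\infty\le Ct^{-1/2-1/r}\|f\|_r$, and $r>2$. Duhamel's formula therefore gives
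\begin{equation}\label{lip}
\int_0^T\|\nabla u\|_\infty\dd t\le C(\|u_0\|_{H^1}).
\end{equation}
By Lemma \ref{local} and Propositions \ref{vel} and \ref{bounded}, smooth solutions are global.

For the data of Theorem \ref{main}, mollify $(u_0,\omega_0,M_0)$ in space and $G$ in space and time. The resulting solutions $(u^n,\omega^n,M^n)$ satisfy Propositions \ref{vel} and \ref{grad} uniformly in $n$. By the equations, their time derivatives are bounded in $L^2H^{-2}$, and so is that of $\cQ M^n$. The Aubin--Lions lemma and a diagonal argument give a subsequence along which $u^n,\omega^n,M^n$ and $\cQ M^n$ converge strongly in $L^2_{\rm loc}(\R_+\times\R^2)$. Weak convergence identifies the last limit as $\cQ M$.

Each nonlinear term is a product of two strongly convergent factors, a derivative of such a product, or a Lipschitz function of $H^n$. The linear terms converge weakly. The limit is thus a global weak solution, and it obeys the bounds of Proposition \ref{grad}.

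\section{Uniqueness of weak solutions}\label{s:un}

A competing weak solution has a magnetization that is only known to be square integrable. We handle it with a linear estimate, proved in Appendix \ref{a:tech}.

\begin{lemma}\label{renorm}
Let $u\in L^2H^1$ be divergence free, $\omega\in L^2L^2$ and $2\le p<\infty$. Let $Z\in L^\infty L^2$ be a distributional solution of
\[
\partial_tZ+u\cdot\nabla Z+\cL Z=\omega Z^\perp+f,\qquad Z(0)=Z_0\in L^2\cap L^p .
\]
Assume that $|f|\le C_0(|Z|+|\cQ Z|)+f_0$ with $f_0\in L^1(L^2\cap L^p)$. Then, for $t\le T$,
\[
\|Z\|_{L^\infty(0,t;L^p)}\le C(p,C_0,T)\big(\|Z_0\|_p+\|f_0\|_{L^1(0,t;L^p)}\big).
\]
\end{lemma}

Let $(u,\omega,M)$ be the solution constructed above, and let $(\tilde u,\tilde\omega,\tilde M)$ be any weak solution with the same data. Constants may now depend on both solutions. Lemma \ref{renorm}, with $f_0=C|G|$, shows that $\tilde M\in L^\infty L^p$ for every $2\le p<\infty$. In particular $\partial_t\tilde u,\partial_t\tilde\omega\in L^2H^{-1}$, so energy estimates for these two unknowns are legitimate. Set
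\[
(\delta u,\delta\omega,\delta M)=(\tilde u-u,\tilde\omega-\omega,\tilde M-M),\qquad d(t)=\|\delta M\|_{L^\infty(0,t;L^r)}<\infty .
\]

Let $2\le q<r$. H\"older's inequality and \eqref{Qp} bound the difference of the stresses $\cP M\otimes\cQ M$ in $L^q$ by $C\|\delta M\|_r$. They bound the difference of the torques $M\times H$ in $L^2$ in the same way. Moreover, $\delta M\cdot\nabla G$ is bounded by $C\|\delta M\|_r$ in $L^{2r/(r+2)}$, which embeds in $W^{-1,q}$. Thus
\begin{equation}\label{dK}
\|\cK(\tilde M)-\cK(M)\|_{W^{-1,q}}\le C_q\|\delta M\|_r,\qquad2\le q<r .
\end{equation}
Taking $q=2$ and using Ladyzhenskaya's inequality, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\|(\delta u,\delta\omega)\|_2^2+c\|\nabla(\delta u,\delta\omega)\|_2^2\le C\big(1+\|\nabla(u,\omega)\|_2^2\big)\|(\delta u,\delta\omega)\|_2^2+C\|\delta M\|_r^2 .
\]
So, on $(0,t)$, the pair $(\delta u,\delta\omega)$ is bounded by $Cd(t)$ in $L^\infty L^2\cap L^2H^1$. Consequently $\tilde u\cdot\nabla\delta u+\delta u\cdot\nabla u$ is bounded by $Cd(t)$ in $L^{4/3}L^{4/3}$. Lemma \ref{heat}(a) and \eqref{dK}, with some $q\in(2,r)$, now give
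\begin{equation}\label{du}
\|\delta u\|_{L^2(0,t;L^\infty)}+\|\delta\omega\|_{L^2(0,t;L^r)}\le Cd(t).
\end{equation}

The difference of the magnetizations solves
\[
\partial_t\delta M+\tilde u\cdot\nabla\delta M+\cL\delta M=\tilde\omega\,\delta M^\perp+\delta\omega\,M^\perp-\delta u\cdot\nabla M-\frac{\delta M-m(\tilde H)+m(H)}\tau .
\]
Apply Lemma \ref{renorm} with $p=r$ and $f_0=|\delta\omega||M|+|\delta u||\nabla M|$. Suppose that the two solutions agree up to a time $t_0\ge0$. Then $f_0$ vanishes before $t_0$, and Proposition \ref{grad} and \eqref{du} give
\[
d(t)\le C(t-t_0)^{1/2}d(t),\qquad t_0\le t\le T,
\]
with $C$ independent of $t_0$. The solutions therefore agree on a further interval of fixed length. Finitely many steps cover $[0,T]$, and Theorem \ref{main} is proved. \qed

\section{Propagation of Sobolev regularity}\label{s:reg}

We first derive an energy inequality that does not use the estimates of Section \ref{s:ex}. Let $U=(u,\omega,M)$ be smooth, $s>1$ and $\eta'\ge0$. For divergence-free $u$, Bony's decomposition gives the standard bound \cite[Chapter 2]{BCD}
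\[
|\langle u\cdot\nabla f,f\rangle_{H^s}|\le C\big(\|\nabla u\|_\infty\|f\|_{H^s}+\|f\|_\infty\|u\|_{H^{s+1}}\big)\|f\|_{H^s}.
\]
The first term comes from the commutator with the paraproduct by $u$. The second comes from the other paraproduct and the remainder. The usual product and composition estimates give
\begin{gather*}
\|\cP M\otimes\cQ M\|_{H^s}+\|M\cdot\nabla G\|_{H^{s-1}}+\|M\times H\|_{H^s}+\|m(H)\|_{H^s}\le C_*(1+\|M\|_{H^s}),\\
\|\omega M\|_{H^s}\le C_*(1+\|\omega\|_\infty)\|U\|_{H^s},
\end{gather*}
where $C_*$ is a nondecreasing function of $\|(M,H)\|_\infty+\|G\|_{H^s}$. The operator $\cL$ is a nonnegative Fourier multiplier, and every factor $\|u\|_{H^{s+1}}$ can be absorbed by the viscosity. Hence
\begin{equation}\label{Hs}
\frac{\mathrm d}{\mathrm dt}\|U\|_{H^s}^2+\nu\|\nabla u\|_{H^s}^2+\eta'\|\nabla\omega\|_{H^s}^2\le C_*\big(1+\|\nabla u\|_\infty+\|(u,\omega)\|_\infty^2\big)\big(1+\|U\|_{H^s}^2\big).
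\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
Sharp Fourier cut-offs commute with $\cP$, $\cQ$ and $\cL$. So \eqref{Hs} also holds for the Friedrichs approximations. For $s=3$ it is a closed differential inequality, and it gives a uniform bound on a time interval depending only on $H^3$ norms. Applied with larger $s$, it bounds all Sobolev norms on the same interval. Compactness gives a smooth solution. If the quantity in the lemma is finite, then \eqref{Hs} keeps $\|U\|_{H^3}$ bounded, and the solution extends beyond $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
The mollified data of Section \ref{s:ex} are now bounded in $H^s$. By Propositions \ref{vel} and \ref{bounded} and by \eqref{lip}, the coefficient in \eqref{Hs} is bounded in $L^1(0,T)$, uniformly in $n$. Gronwall's lemma gives the stated bounds for the approximations, and they pass to the limit.
\end{proof}

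\section{The system without spin viscosity}\label{s:spin}

We prove Theorem \ref{nospin}. Uniqueness follows from the $L^2$ estimate for the difference of two solutions, since all fields are bounded and Lipschitz in space. For existence, it suffices to bound $u,\omega,M,H$ and $\nabla u$ in $L^\infty L^\infty$ for smooth solutions. Lemma \ref{local}, \eqref{Hs} and approximation then conclude as before. Constants may now depend on the $H^s$ norms of all the data. We may assume $\ee\le1$.

\subsection{The magnetization is bounded}
For large $p$, use \eqref{rec} with $b_1=p^{1-\ee/4}$, $b_0=b_1/2$ and $\lambda=cb_0^\ee$, as \eqref{superlog} permits. Then
\[
2\lambda(b_1-b_0)\ge c'p^{1+\ee/2},\qquad e^{6b_1/p}\le1+Cp^{-\ee/4}.
\]
Hence $K_p\le(1+Cp^{-\ee/4})K_{p/4}$. The product of these factors over $p=4^j$ converges, so $\|M\|_\infty\le C$. In particular, \eqref{oscM} and \eqref{zj} hold with $\beta=0$.

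\subsection{Decomposition of the vorticity}
The energy estimate bounds $\omega$ in $L^\infty L^2$ and $u$ in $L^\infty L^2\cap L^2H^1\subset L^4L^4$. Write $\|\cdot\|_{p,t}$ for the norm of $L^p((0,t)\times\R^2)$. The transport equation for $\omega$ and maximal regularity for the heat equation give, for $p=3$ and $p=6$,
\begin{equation}\label{mr}
\|\omega(t)\|_p\le C(1+\|\nabla u\|_{p,t}),\qquad \|\nabla u\|_{p,t}\le C\big(1+\|\omega\|_{p,t}+\|u\otimes u\|_{p,t}\big).
\end{equation}
The parabolic Hardy--Littlewood--Sobolev inequality gives
\[
\|u\|_{12,t}\le C\big(1+\|\omega\|_{3,t}+\|u\otimes u\|_{3,t}\big).
\]
Divide $[0,T]$ into a bounded number of intervals on which the $L^4L^4$ norm of $u$ is small. As $\frac13=\frac14+\frac1{12}$, induction over these intervals gives
\[
\|u\|_{12,t}+\|u\otimes u\|_{3,t}\le C(1+\|\omega\|_{3,t}).
\]
Now \eqref{mr} with $p=3$ and Gronwall's lemma bound $\omega$ in $L^\infty L^3$, hence $u$ in $L^{12}L^{12}$. Next, \eqref{mr} with $p=6$ bounds $\omega$ and $\nabla u$ in $L^6L^6$.

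Put $\alpha_0=\min(1/8,s-2)$. For $t\le T$,
\begin{equation}\label{ker}
\|e^{\nu t\Delta}f\|_{C^{\alpha_0}}\le Ct^{-2/3-\alpha_0/2}\|f\|_{W^{-1,6}},
\end{equation}
and this power of $t$ belongs to $L^{6/5}(0,T)$. So $u$ is bounded.

Let $R_\omega=M\times H+2\zeta(\curl u-2\omega)$. We use the combination $\Gamma=\curl u-\frac{2\zeta}\nu\omega$, familiar from micropolar fluids \cite{DZ}. It satisfies
\[
(\partial_t-\nu\Delta)(\Gamma-\curl z)=\curl(M\cdot\nabla G)-\Div(u\Gamma)-\tfrac{2\zeta}\nu R_\omega .
\]
The right-hand side is bounded in $L^6W^{-1,6}$, and $\Gamma(0)\in C^{\alpha_0}$. By \eqref{ker},
\begin{equation}\label{vort}
\curl u=\tfrac{2\zeta}\nu\omega+\curl z+\Gamma_1,\qquad\|\Gamma_1\|_{L^\infty C^{\alpha_0}}\le C .
\end{equation}

\subsection{The spin is bounded}
Let $Y(t)=1+\sup_{[0,t]}\|\omega\|_\infty$. By \eqref{zj} and \eqref{vort}, $\|\Delta_j\nabla u\|_\infty\le CY$ for all $j$. Hence $|\delta_hu|\le CY|h|\ell$.

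Take $a=(1+\ee)\log\ell$ and $W=[M]_a$. From \eqref{LP2} we get $\|\Delta_j\cQ M\|_\infty\le C(1+W)(1+j)^{-1-\ee}$. Therefore
\[
\|H\|_\infty\le C(1+W),\qquad|\delta_hH|\le C(1+W)\ell^{-\ee}.
\]
At a maximizer we have $W\le2\|M\|_\infty\ell^{1+\ee}$, so $\ell$ is large whenever $W$ is. In that case apply Lemma \ref{two} with $b_0=\ell/12$ and $\lambda=cb_0^\ee$. Together with \eqref{source}, it gives
\[
W'\le CYW+CY\ell^{1+\ee}+C\ell W-c'\ell^{1+\ee}W+C\le\ell^{1+\ee}\big(CY-\tfrac{c'}2W\big).
\]
Since $Y$ is nondecreasing, $W\le CY$.

For $j\ge1$, let $M^{(j)}$ be a mollification of $M$ with radius $2^{-j/6}/e$. Then
\[
\|M-M^{(j)}\|_\infty\le CYj^{-1-\ee},\qquad\|\cQ M^{(j)}\|_{C^{1/2}}\le C\|M^{(j)}\|_{H^{3/2}}\le C2^{j/4}.
\]
The second part of Lemma \ref{null} gives $\osc_j(\cQ M)\le CYj^{-1-\ee}$. Also $\osc_j(\cP M)\le C$, by \eqref{oscM}. The first part of that lemma and \eqref{LP3} then give $\|\nabla z\|_\infty\le CY$. By \eqref{vort}, $\|R_\omega\|_\infty\le CY$. Since $\partial_t\omega+u\cdot\nabla\omega=R_\omega$, Gronwall's lemma yields $Y\le C$.

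\subsection{The velocity is Lipschitz}
We now know that $\omega,M,H$ are bounded and that $|\delta_hu|\le C_2|h|\ell$. Take $a=\alpha(t)\ell$ with $\alpha(t)=\alpha_0e^{-C_2t}$. The transport coefficient in Lemma \ref{two} is then nonpositive. Let $W_1=[M]_a$ and $W_2=[\omega]_a$.

By \eqref{LP1} and \eqref{LP2}, $[H]_a+[\cP M\otimes\cQ M]_a\le C(1+W_1)$. As $\alpha$ decreases, the stress at all earlier times is controlled in $C^{\alpha(t)}$. So \eqref{LP3} and \eqref{vort} give
\[
[\curl u]_a(t)\le C\Big(1+W_2(t)+\sup_{[0,t]}W_1\Big).
\]
A maximizer with $|h|=1/e$ forces $W_i\le C$. Otherwise we apply Lemma \ref{two} to $M$, and to $\omega$ with $\cL=0$. It gives
\[
W_i'\le C\Big(1+\sup_{[0,t]}(W_1+W_2)\Big),\qquad i=1,2 .
\]
Thus $W_1+W_2\le C$. The vorticity is bounded in $L^\infty C^{\alpha(T)}$, and $u$ is bounded in $L^\infty L^2$. Hence $\|\nabla u\|_\infty\le C$, and Theorem \ref{nospin} follows. \qed

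\appendix

\section{Technical estimates}\label{a:tech}

\subsection{Proof of Lemma \ref{null}}
For $j\ge1$, the operator $\Delta_j\cP\Div$ is convolution with $2^{3j}\Psi(2^j\cdot)$, where $\Psi$ is a tensor-valued Schwartz function of mean zero. Let $c,c'$ be constant vectors. The field $\Div(c\otimes\cQ M)=c\cdot\nabla\cQ M$ is a gradient, so $\cP$ annihilates it. Also $\Div(\cP M\otimes c')=0$. Therefore
\[
\Delta_j\cP\Div(\cP M\otimes\cQ M)(x)=2^{3j}\int\Psi(2^j(x-y))\big[(\cP M(y)-c)\otimes(\cQ M(y)-c')\big]\dd y .
\]
The first claim follows from the Cauchy--Schwarz inequality, after optimizing in $c$ and $c'$.

For the $L^2$ and H\"older bounds on $\osc_j(f)$, take $c=0$ and $c=f(x)$ respectively. For the $BMO$ bound, let $c$ be the mean of $f$ on $B(x,2^{-j})$. By the John--Nirenberg inequality, the mean of $|f-c|^2$ on $B(x,2^{i-j})$ is at most $C(1+i)^2\|f\|_{BMO}^2$ for $i\ge0$. We conclude because $\sum_i4^{-i}(1+i)^2<\infty$. \qed

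\subsection{Proof of Lemma \ref{two}}
The function $f(t,x,h)=\delta_hZ(t,x)$ solves
\[
\partial_tf+u(x)\cdot\nabla_xf+\delta_hu(x)\cdot\nabla_hf+\cL_xf=\delta_hR .
\]
The product $e^af$ tends to zero uniformly as $h\to0$ or $|x|\to\infty$, and its time derivative is bounded. So the supremum is attained and $W$ is Lipschitz. At the maximizer in the statement,
\[
W'=\partial_t(e^a|f|),\qquad\nabla_x|f|=0,\qquad\big|\nabla_h|f|\big|=|f|\,|\partial_\ell a|/|h| .
\]
Taking the scalar product of the equation with $e^an$ gives the claimed inequality, with
\[
D=e^a\int n\cdot\big(f(x,h)-f(x+y,h)\big)J(y)\dd y .
\]
The integrand is nonnegative by maximality, so $D\ge0$. If $\ell/6>b_0$, then \eqref{minor} gives
\[
D\ge2\lambda\int_{b_0}^{\ell/6}\big(W-e^a|A_b\delta_hZ(x)|\big)\dd b .
\]
The symmetric difference of two discs of radius $e^{-b}$, with centres at distance $|h|$, has area at most $4e^{-b}|h|$. Hence, for $b\le\ell/6$,
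\[
|A_b\delta_hZ|\le|h|^{1/2}e^{3b/2}\|Z\|_2\le|h|^{1/4}\|Z\|_2 .
\]
This proves \eqref{D}. \qed

\subsection{Proof of Lemma \ref{renorm}}
Let $\Phi(Z)=\phi(|Z|)$, where $\phi$ is convex, $\phi(0)=\phi'(0)=0$, and $\phi'$ is bounded and Lipschitz. Let $Z_\epsilon$ denote a mollification in space. Since $\nabla u$ and $Z$ belong to $L^2L^2$, the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} gives
\[
u\cdot\nabla Z_\epsilon-(u\cdot\nabla Z)_\epsilon\to0\quad\text{in }L^1L^1 .
\]
Also $(\omega Z^\perp)_\epsilon\to\omega Z^\perp$ in $L^1L^1$, and $\nabla\Phi(Z)\cdot Z^\perp=0$. Test the mollified equation with $\nabla\Phi(Z_\epsilon)$, discard the diffusion by \eqref{convex}, and let $\epsilon\to0$. For almost every $t$,
\begin{equation}\label{ren}
\int\phi(|Z(t)|)\le\int\phi(|Z_0|)+\int_0^t\!\!\int\phi'(|Z|)\,|f| .
\end{equation}
Since $|Z||f|\in L^1L^1$, we can remove the boundedness of $\phi'$ by applying \eqref{ren} with $\min(\phi',n)$ and letting $n\to\infty$.

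Take $\phi'(x)=x\min(x,N)^{p-2}$. With constants independent of $N$,
\[
\phi(x)\simeq x\phi'(x)=\min(x^p,N^{p-2}x^2),\qquad\phi'(x)^{p/(p-1)}\le C\phi(x),
\]
and $\phi'(x)y\le C(\phi(x)+\phi(y))$. Write $Z=Z'+Z''$ with $Z'=Z\mathbf 1_{\{|Z|\le N\}}$. Then
\[
\int\phi(|\cQ Z|)\le C\|\cQ Z'\|_p^p+CN^{p-2}\|\cQ Z''\|_2^2\le C\int\phi(|Z|).
\]
By \eqref{ren}, the bounded function $E(t)=\int\phi(|Z(t)|)$ therefore satisfies
\[
E(t)\le\|Z_0\|_p^p+C\int_0^t\big(E+E^{1-1/p}\|f_0\|_p\big).
\]
Apply Gronwall's lemma and let $N\to\infty$. \qed

\section{Littlewood--Paley theory and the heat equation}\label{a:LP}

We refer to \cite[Chapter 2]{BCD}. We write $1=\sum_{j\ge0}\Delta_j$, where $\Delta_0$ localizes to $|\xi|\lesssim1$ and $\Delta_j$ to $|\xi|\simeq2^j$ for $j\ge1$. Bernstein's inequality gives
\begin{equation}\label{LP1}
\|\delta_hf\|_\infty\le C\sum_{j\ge0}\min(1,2^j|h|)\|\Delta_jf\|_\infty .
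\end{equation}
For $j\ge1$, the kernels of $\Delta_j$ and $\Delta_j\cQ$ are rescaled Schwartz functions of mean zero. Hence
\begin{equation}\label{LP2}
\|\Delta_jf\|_\infty+\|\Delta_j\cQ f\|_\infty\le C\sup_{h\in\R^2}\frac{\|\delta_hf\|_\infty}{1+2^j|h|}.
\end{equation}
For $j\ge1$ and $1\le p\le\infty$ we also have \cite[Lemma 2.4]{BCD}
\begin{equation}\label{LP3}
\|e^{\nu t\Delta}\Delta_jf\|_p\le Ce^{-c4^jt}\|\Delta_jf\|_p .
\end{equation}

\begin{lemma}\label{heat}
Let $\nu>0$, $2<q<\infty$, and let $\partial_tw-\nu\Delta w=f_1+f_2+f_3$ on $(0,T)\times\R^2$, with $w(0)=w_0$. The following estimates hold, with constants uniform for bounded $T$.
\begin{itemize}
\item[(a)] $\|w\|_{L^2L^\infty}\le C\big(\|w_0\|_2+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{4/3}L^{4/3}}+\|f_3\|_{L^\infty W^{-1,q}}\big)$.
\item[(b)] If $f_2=f_3=0$, then $\sum_j(1+j)^{-3/4}4^j\|\Delta_jw\|_{L^1L^2}\le C\big(\|w_0\|_2+\|f_1\|_{L^1L^2}\big)$.
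\end{itemize}
\end{lemma}

\begin{proof}
Hilbert's inequality in the variables $|\xi|^2,|\xi'|^2$ gives
\[
\int_0^\infty\|e^{\nu t\Delta}w_0\|_\infty^2\dd t\le C\iint\frac{|\hat w_0(\xi)||\hat w_0(\xi')|}{|\xi|^2+|\xi'|^2}\dd\xi\dd\xi'\le C\|w_0\|_2^2 .
\]
Minkowski's inequality then handles $f_1$. For $f_2$, use $\|e^{\nu t\Delta}f\|_\infty\le Ct^{-3/4}\|f\|_{4/3}$ and the Hardy--Littlewood--Sobolev inequality in time. For $f_3$, use $\|e^{\nu t\Delta}f\|_\infty\le Ct^{-1/2-1/q}\|f\|_{W^{-1,q}}$, whose time factor is integrable. This proves (a).

By \eqref{LP3}, and trivially for $j=0$,
\[
4^j\|\Delta_jw\|_{L^1L^2}\le C\big(\|\Delta_jw_0\|_2+\|\Delta_jf_1\|_{L^1L^2}\big).
\]
The sequence $(1+j)^{-3/4}$ is square summable, so the Cauchy--Schwarz inequality gives (b).
\end{proof}

\end{document}
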